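# Stable primes of postcritically infinite maps: beyond the coprime case

Claude

*Autonomous unpublished manuscript*

**Abstract.** König proved that the stable primes of a rational function $f$ over a number field have density zero if some wandering critical point has multiplicity divisible by a prime not dividing $\deg f$. He conjectured density zero for every postcritically infinite polynomial. We show that it suffices for the multiplicity not to divide the degree, and that this can be tested on any composition factor. We prove the conjecture for all compositions of polynomials of prime degree, and for 100% of the integer polynomials of every degree, including even degrees. Finally, we show that the $abc$ conjecture implies König's conjecture in full. In all these results, "irreducible" may be weakened to "having boundedly many factors".

## 1. Introduction

Let $K$ be a number field and let $f\in K(X)$ have degree $d\ge2$. Write $f^n$ for its $n$-th iterate and $e_f(c)$ for the multiplicity (local degree) of $f$ at $c$. A point is *wandering* if its forward orbit is infinite, and $f$ is *postcritically infinite* if it has a wandering critical point. A prime $\mathfrak p$ is *stable* for $(f,a)$ if, for every $n$, the numerator of $f^n(X)-a$ reduces modulo $\mathfrak p$ to an irreducible polynomial of the same degree.

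**Conjecture** (König [K2, Conjecture 1.7]). The stable primes of a postcritically infinite polynomial over a number field have density zero.

### Previous results

Mérai, Ostafe and Shparlinski [MOS] proved density zero, with a quantitative bound, for a class of polynomials whose derivative is a linear polynomial times a square. Ostafe and Shparlinski [OS] improved the bound. Ferraguti [F], König–Neftin–Rosenberg [KNR] and König [K1] proved density zero under largeness hypotheses on the Galois groups of the iterates.

The broadest unconditional result I know is König's [K2, Theorem 1.1]: *the density is zero if some wandering critical point has multiplicity divisible by a prime coprime to $d$.* The same paper settles the conjecture for unicritical polynomials, for polynomials of prime degree, for 100% of polynomials of each odd degree, and for some special ramification types. It does not reach a general polynomial of even degree $d\ge4$, whose finite critical points all have multiplicity $2$.

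### New results

For $a\in K$ and $C\ge1$, let $\mathcal S_C(f,a)$ be the set of primes $\mathfrak p$ such that, for every $n$, the numerator of $f^n(X)-a$ has at most $C$ irreducible factors over the completion $K_{\mathfrak p}$, counted with multiplicity. By Gauss's lemma, $\mathcal S_1(f,a)$ contains the stable primes. We say that $f$ **has property (Z)** if

$$\mathcal S_C(f,a)\text{ has natural density zero for every }a\in K\text{ and every }C\ge1 .$$

A *factor* of $f$ is a map $\varphi$ of degree at least $2$, together with a decomposition $f=g\circ\varphi\circ\tilde g$ over $K$. The maps $g,\tilde g$ may have degree one. If $f$ is a polynomial, we take all three maps to be polynomials. A critical point $c$ of $\varphi$ is called *wandering* if $g(\varphi(c))$ is wandering for $f$. By the chain rule, if $f=f_1\circ\dots\circ f_r$ is postcritically infinite, then some $f_i$ has a wandering critical point.

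**Theorem A.** *Suppose that $f\in K(X)$ has a factor $\varphi$ with a wandering critical point $c$ such that $e_\varphi(c)\nmid\deg\varphi$. Then $f$ has property (Z).*

The case $\varphi=f$ already contains Theorems 1.1 and 1.6 of [K2]. It also covers, for example, multiplicity $4$ in degree $6$.

**Theorem B.** *Suppose that $f\in K[X]$ has a factor which is unicritical or of prime degree, and which has a wandering critical point. Then $f$ has property (Z). In particular, the conjecture holds for every composition of polynomials of prime degree.*

For a polynomial $f$, call two finite critical points $c,c'$ equivalent if $f^n(c)=f^n(c')$ for some $n$. An equivalence class is *odd* if the sum of $e_f(c)-1$ over the class is odd. A point $c$ *escapes* for an absolute value on $\bar K$ if $|f^n(c)|\to\infty$.

**Theorem C.** *Suppose that $f\in K[X]$ has an odd wandering class, and that all its odd wandering classes escape for one and the same absolute value on $\bar K$. Then $f$ has property (Z). In particular, this holds if $d$ is even and all finite critical points escape for some absolute value.*

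The last assertion follows from the first because $\sum_c(e_f(c)-1)=d-1$.

**Corollary D.**

1. *Let $g\in K[X]$ have degree at least $2$, and suppose that $g'$ is not a square in $\bar K[X]$ (this is automatic in even degree). Then $g+t$ has property (Z) for all but finitely many $t\in K$.*
2. *Fix $d\ge2$. Among the polynomials of degree $d$ with integer coefficients in $[-H,H]$, the proportion with property (Z) tends to $1$ as $H\to\infty$.*

**Theorem E.** *Assume the $abc$ conjecture for every finite extension of $K$. Then every postcritically infinite $f\in K[X]$ has property (Z).*

Only Theorem E is conditional. We do not prove the full conjecture unconditionally, and we give no quantitative saving of the kind in [MOS, OS].

### Method

As in [K2], we use Chebotarev's theorem and inertia at primes dividing critical orbits. There are three further steps.

First, positive density forces an entire open coset of the Galois group to act by full cycles. A Sylow argument then bounds the exponent of the Galois group of each fibre (§2).

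Second, in even degree the discriminants of the iterates involve several critical orbits at once, so Faltings's theorem does not apply to them. We use many iterates simultaneously to build a cover of large degree on which Runge's method works (§4).

Third, an auxiliary function shows that small Galois groups along a backward orbit force small radicals along a forward critical orbit (§5).

Throughout, $h$ denotes the absolute logarithmic Weil height.

## 2. A coset of full cycles

**Lemma 1.** *Let a profinite group $G$, with Haar probability measure $\mu$, act continuously on a tower of finite sets $T_0\leftarrow T_1\leftarrow\cdots$. Assume the maps are equivariant and surjective, with fibres of size at most $d$. Let $c_n(\rho)$ be the number of cycles of $\rho$ on $T_n$. Suppose that $\{\rho:\sup_n c_n(\rho)<\infty\}$ has positive measure.*

*Then there are $N$, $\sigma\in G$, and an open normal subgroup $U$ acting trivially on $T_N$, such that $c_n(\rho)=c_N(\sigma)$ for all $\rho\in\sigma U$ and all $n\ge N$.*

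*Proof.* The sequence $c_n(\rho)$ is nondecreasing. So for some $N$ and $c$, the closed set
$$B=\{\rho: c_n(\rho)=c\text{ for all }n\ge N\}$$
has positive measure. Since $B$ is closed, $\mu(BU)\to\mu(B)$ as the open normal subgroup $U$ shrinks. We can therefore choose $U$ acting trivially on $T_N$, and $\sigma\in B$, such that
$$\mu(\sigma U\setminus B)<2^{-cd}\mu(U).\tag{1}$$

Suppose that $\sigma U\not\subset B$. Let $n>N$ be minimal such that $c_n(\rho)>c$ for some $\rho\in\sigma U$. Every element of $\sigma U$ has $c$ cycles on $T_{n-1}$. It therefore has at most $cd$ cycles on $T_n$, and fixes at most $2^{cd}$ subsets of $T_n$.

The element $\rho$ fixes a subset $Y\subset T_n$ which is not a union of fibres of $T_n\to T_N$. Let $\mathcal Y$ be the $U$-orbit of $Y$. The coset $\rho U=\sigma U$ preserves $\mathcal Y$, and each member of $\mathcal Y$ is fixed by a proportion $1/|\mathcal Y|$ of this coset. So the average number of fixed points on $\mathcal Y$ is $1$. It follows that a proportion at least $2^{-cd}$ of the coset fixes some member of $\mathcal Y$.

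No member of $\mathcal Y$ is a union of fibres, whereas elements of $B$ fix only unions of fibres. This contradicts (1). ∎

**Proposition 2.** *Suppose that $\mathcal S_C(f,a)$ has positive upper density. Then $a$ is not periodic. Moreover, there are $N$, a nonempty set $A\subset f^{-N}(a)$, a finite Galois extension $L/K$, and $\sigma\in\operatorname{Gal}(\bar K/K)$ such that, with $U=\operatorname{Gal}(\bar K/L)$:*

1. *$A\subset L$, and for every $n\geq 0$ the set $f^{-n}(A)$ consists of $d^n|A|$ distinct finite points;*
2. *for every $n\ge0$, every element of $\sigma U$ acts on $f^{-n}(A)$ as a single cycle.*

*Proof.* Suppose that $f^m(a)=a$ with $m\geq1$. Write $(f^m)^*(a)=(a)+E$, where $E$ is a nonzero effective divisor over $K$. Then
$$(f^{jm})^*(a)=(a)+\sum_{i<j}(f^{im})^*E .$$
Two consecutive terms of the sum cannot both be supported at $\infty$, since $\infty$ would then be fixed by $f^m$ and also map to $a$ under an iterate of $f^m$. So the numerator of $f^{jm}-a$ has unboundedly many factors over $K$, a contradiction.

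Thus $a$ is not periodic, and the sets $f^{-n}(a)$ are pairwise disjoint. For some $n_0$, those with $n\ge n_0$ contain neither $\infty$ nor a critical value of $f$.

Fix $n\ge n_0$. For all but finitely many $\mathfrak p\in\mathcal S_C(f,a)$, Frobenius has at most $C$ cycles on $f^{-n}(a)$. By Chebotarev's theorem, the Galois elements with at most $C$ cycles on $f^{-n}(a)$ have measure at least the upper density of $\mathcal S_C(f,a)$. These sets decrease with $n$, so their intersection has positive measure.

Apply Lemma 1 to the tower $(f^{-n}(a))_{n\ge n_0}$. Take $L$ to be the fixed field of $U$, and $A$ to be a cycle of $\sigma$ on $f^{-N}(a)$. ∎

**Standing notation.** Each theorem is proved by contradiction. We assume that (Z) fails and fix $a,N,A,L,U,\sigma$ as in Proposition 2. Its conclusions persist when $L$ is enlarged to another finite Galois extension of $K$, and we do this freely.

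For a factor $f=g\circ\varphi\circ\tilde g$, put
$$m=\deg\varphi,\qquad \Omega_n=(f^n\circ g)^{-1}(A).$$
The map $f^n\circ g\circ\varphi$ is unramified over $A$. Both $\Omega_n$ and $\varphi^{-1}(\Omega_n)$ are equivariant images of $f^{-n-1}(A)$, so every element of $\sigma U$ acts on each of them as a single cycle.

**Proposition 3.** *For $\beta\in\Omega_n$, let $H_\beta$ be the permutation group induced by $\operatorname{Gal}(\bar K/L(\beta))$ on $\varphi^{-1}(\beta)$. The exponent of $H_\beta$ divides $m$.*

*Proof.* Replace $U$ and $\sigma$ by their images in the symmetric group of $\varphi^{-1}(\Omega_n)$. Let $\ell$ be a prime. An element of $H_\beta$ of $\ell$-power order lifts to an element $\tau$ of $\ell$-power order in the stabilizer $U_\beta$. Choose a Sylow $\ell$-subgroup $P$ of $U$ containing $\tau$.

Since $\sigma$ normalizes $U$, Sylow's theorem gives an element $\rho\in\sigma U$ normalizing $P$. This element is transitive on $\varphi^{-1}(\Omega_n)$ and on $\Omega_n$. Hence all $P$-orbits on the first set have the same length $s$, and all $P$-orbits on the second have the same length $s'$.

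For $x\in\varphi^{-1}(\beta)$, the $P_\beta$-orbit of $x$ therefore has length $[P_\beta:P_x]=s/s'$. So $s/s'$ is a power of $\ell$ dividing $m$. The cycles of $\tau$ on $\varphi^{-1}(\beta)$ have $\ell$-power length at most $s/s'$, so their lengths divide $m$. ∎

## 3. Proofs of Theorems A and B

For a prime $\mathfrak p$ of $L$, extend $\operatorname{ord}_{\mathfrak p}$ to $\overline{L_{\mathfrak p}}$. For two points of $\mathbb P^1(\overline{L_{\mathfrak p}})$, written in coordinates of minimal valuation zero, put
$$(x,y)_{\mathfrak p}=\operatorname{ord}_{\mathfrak p}(x_0y_1-x_1y_0)\ge0 .$$
This is positive exactly when $x$ and $y$ have the same reduction. If a rational map $\psi$ has good reduction at $\mathfrak p$, then
$$(\psi(x),y)_{\mathfrak p}=\sum_{z\in\psi^{-1}(y)}e_\psi(z)\,(x,z)_{\mathfrak p}.\tag{2}$$
This follows by factoring the primitive binary form that defines $\psi^{-1}(y)$ into primitive linear forms.

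The next lemma is essentially [B+, Lemma 12]. We include a proof.

**Lemma 4.** *Let $b\in\mathbb P^1(L)$ be wandering, let $\alpha\in A$, let $\ell$ be a prime number, and let $S$ be a finite set of primes of $L$. For every large $n$ there is $\mathfrak p\notin S$ such that the integer $(f^n(b),\alpha)_{\mathfrak p}$ is not divisible by $\ell$.*

*Proof.* Choose distinct $\alpha_1,\dots,\alpha_6\in f^{-3}(\alpha)$. Put $L'=L(f^{-3}(\alpha))$ and
$$R(X)=\prod_{j=1}^3\frac{X-\alpha_j}{X-\alpha_{j+3}}.$$
Enlarge $S$ so that, outside $S$, the map $f$ has good reduction and the points of $f^{-3}(\alpha)$ are integral with distinct reductions.

Suppose that the assertion fails for a large $n$, and put $x=f^{n-3}(b)$. In (2) for $\psi=f^3$ and $y=\alpha$, at most one term is nonzero. Hence all valuations of $R(x)\in L'$ outside $S$ are divisible by $\ell$. So $R(x)$ lies in a fixed finite set of classes of $L'^*/L'^{*\ell}$.

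Thus $x$ comes from an $L'$-point on one of finitely many curves $\gamma Y^\ell=R(X)$. These have genus $2\ell-2\ge2$. By Faltings's theorem there are only finitely many such $x$, and hence only finitely many such $n$. ∎

### Proof of Theorem A

Put $e=e_\varphi(c)$ and $v=\varphi(c)$. Choose a prime power $\ell^k$ dividing $e$ but not $m$. Enlarge $L$ so that the points of $\varphi^{-1}(v)$ are rational. Let $S$ contain the primes dividing $m!$, the primes of bad reduction of $f,g,\varphi$, and the primes at which two points of $\varphi^{-1}(v)$ have the same reduction.

Fix $\alpha\in A$. By Lemma 4 and (2), there are $n$ and $\mathfrak p\notin S$ such that
$$(f^n(g(v)),\alpha)_{\mathfrak p}=\sum_{\beta\in(f^n\circ g)^{-1}(\alpha)}(v,\beta)_{\mathfrak p}$$
is prime to $\ell$. Group the $\beta$ into conjugacy classes over $L_{\mathfrak p}$. With $E=L_{\mathfrak p}(\beta)$, the class of $\beta$ contributes $[E:L_{\mathfrak p}](v,\beta)_{\mathfrak p}$. This is a multiple of the nonnegative integer
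$$j=e(E/L_{\mathfrak p})\,(v,\beta)_{\mathfrak p}.$$
We can therefore fix $\beta\in\Omega_n$ with $\ell\nmid j$. In particular $j>0$.

Since $(\varphi(c),\beta)_{\mathfrak p}>0$, formula (2) gives $x\in\varphi^{-1}(\beta)$ with the same reduction as $c$. A second application of (2) gives
$$(\beta,v)_{\mathfrak p}=e\,(x,c)_{\mathfrak p}.$$
So, in the valuation normalized on $E$, the field $E(x)$ has an element of valuation $j/e$. Hence $\ell^k$ divides the ramification index of $E(x)/E$.

The extension $E(\varphi^{-1}(\beta))/E$ is tame, because $\mathfrak p\nmid m!$. Its inertia group is thus a cyclic subgroup of $H_\beta$ of order divisible by $\ell^k$. This contradicts Proposition 3. ∎

### Proof of Theorem B

If the factor has prime degree $p$ and is not unicritical, its finite critical points have multiplicity strictly between $1$ and $p$. Theorem A then applies.

So suppose that the factor is $u(X-c)^m+v$, and choose a prime $p\mid m$. After regrouping the decomposition, we may assume that $\varphi=X^p$ and that $g(0)$ is wandering.

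Let $\zeta$ be a primitive $p$-th root of unity. The element $\sigma^{|\Omega_0|}$ fixes each $\beta\in\Omega_0$ and permutes its $p$-th roots in a single cycle. An affine permutation of $\mathbb Z/p$ without fixed points is a translation, so $\sigma^{|\Omega_0|}$ fixes $\zeta$. Now $|\Omega_0|$ divides $|f^{-1}(A)|$. Replacing $A$ by $f^{-1}(A)$ and enlarging $L$, we may therefore assume that $\sigma^{|A|}$ fixes $\zeta$ and that $\zeta\in L$.

Write $A=\{\alpha_i:i\in\mathbb Z/|A|\}$ with $\alpha_i=\sigma^i\alpha_0$, and put $\zeta_i=\sigma^i\zeta$. Choose integers $t_i$ with $\zeta_i^{t_i}=\zeta$ and $t_0=1$.

Fix $n$. For $\beta\in\Omega_n$ lying over $\alpha_i$, put $\zeta_\beta=\zeta_i$ and $t_\beta=t_i$, and choose a $p$-th root $x_\beta$ of $\beta$. Each $\rho\in\langle\sigma\rangle U$ satisfies $\rho(\zeta_\beta)=\zeta_{\rho\beta}$. Define $j(\rho,\beta)\in\mathbb Z/p$ by
$$\rho(x_\beta)=\zeta_{\rho\beta}^{\,j(\rho,\beta)}x_{\rho\beta}.$$
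Then $j(\rho'\rho,\beta)=j(\rho',\rho\beta)+j(\rho,\beta)$. So $\chi(\rho)=\sum_\beta j(\rho,\beta)$ is a homomorphism to $\mathbb Z/p$.

For $\rho\in\sigma U$ we have $\rho^{|\Omega_n|}(x_\beta)=\zeta_\beta^{\chi(\rho)}x_\beta$. Since $\rho$ is a single cycle on $\varphi^{-1}(\Omega_n)$, this forces $\chi(\rho)\ne0$. Thus $\chi$ omits the value $0$ on a coset of $U$, and so $\chi(U)=0$.

An element $u\in U$ multiplies $y=\prod_\beta x_\beta^{t_\beta}$ by $\zeta^{\chi(u)}=1$. Hence $y\in L$. If $\lambda_n$ is the leading coefficient of $f^n\circ g$, we obtain
$$\prod_i\left(\pm\frac{f^n(g(0))-\alpha_i}{\lambda_n}\right)^{t_i}=y^p\in L^{*p}\qquad\text{for all }n.\tag{3}$$

Choose $S$ so that the $\alpha_i$ and the coefficients of $f,g$ are $S$-integers, and so that the leading coefficients of $f,g$ and the nonzero differences $\alpha_i-\alpha_{i'}$ are $S$-units. Lemma 4 gives $n$ and $\mathfrak p\notin S$ such that $\operatorname{ord}_{\mathfrak p}(f^n(g(0))-\alpha_0)$ is positive and prime to $p$. The factors with $i\ne0$ in (3) are units at $\mathfrak p$. This is a contradiction. ∎

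## 4. Even degree

We use the following theorem of Medvedev–Scanlon [MS], together with Ritt's theorem on commuting polynomials. Both are stated in this form in [N, §2].

**Invariant curves.** *Suppose that the polynomial $f$ is not linearly conjugate to $X^d$ or to plus or minus a Chebyshev polynomial. Then every irreducible curve in $\mathbb A^2_{\bar K}$ which is periodic under $(f,f)$, and is neither horizontal nor vertical, has the form $y=\psi(x)$ or $x=\psi(y)$. Here $\psi$ is a polynomial commuting with an iterate of $f$. If $\deg\psi\ge2$, then $\psi$ and $f$ have a common iterate.*

The excluded polynomials are postcritically finite.

### Proof of Theorem C

An odd class contains a point of even multiplicity. So if $d$ is odd, Theorem A applies. Assume from now on that $d$ is even.

Let $c_1,\dots,c_r$ represent the odd wandering classes. Put
$$Q_n(X)=\prod_{\alpha\in A}(f^n(X)-\alpha).$$
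This polynomial is separable. Enlarge $L$ to contain the finite critical points and the square roots of the following numbers: $-1$, $d$, the leading coefficient of $f$, and the finitely many values $Q_n(c)$ with $n\ge1$ and $c$ a finite preperiodic critical point.

**Step 1: a sequence of squares.** As in [MOS], we begin with discriminants. All elements of $\sigma U$ have the same sign on the roots of $Q_n$, so $U$ acts on these roots by even permutations. Hence $\Delta_n=\prod_{Q_n(x)=0}Q_n'(x)$ is a nonzero square in $L$. The chain rule gives
$$\Delta_n=\Delta_{n-1}^d\prod_{Q_n(x)=0}f'(x)\equiv\prod_{f'(c)=0} Q_n(c)^{e_f(c)-1}\pmod{L^{*2}}.$$
For large $n$, equivalent critical points give the same value $Q_n(c)$. Therefore
$$\prod_{i=1}^rQ_n(c_i)\in L^{*2}\qquad\text{for all large }n.\tag{4}$$

Put $\mathbf x_n=(f^n(c_1),\dots,f^n(c_r))\in L^r$, and for $j\geq1$ put
$$G_j(x_1,\dots,x_r)=\prod_{i=1}^rQ_j(x_i).$$
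By (4), all the values $G_j(\mathbf x_n)$ are squares in $L$ once $n$ is large.

The Zariski closures over $\bar K$ of the tails of $(\mathbf x_n)$ decrease, so they stabilize to a closed set $V$. The finite map $(f,\dots,f)$ sends $V$ onto itself and hence permutes its irreducible components. Fix a component $Z$. It is periodic, and every tail of $(\mathbf x_n)$ meets it in a dense subset. In particular, $Z$ is defined over $L$. No coordinate is constant on $Z$, since the $c_i$ are wandering.

**Step 2: the $G_j$ lie in infinitely many square classes of $\bar K(Z)$.**

Suppose first that $i\ne1$ and that $x_1,x_i$ are algebraically dependent on $Z$. Consider the closure of the image of $Z$ under
$$\bigl(f^{j+N}(x_1),\,f^{j+N}(x_i)\bigr).$$
It is an irreducible periodic curve, neither horizontal nor vertical. It is not the diagonal, because $c_1$ and $c_i$ are inequivalent. So it is the graph, in one direction or the other, of a nonconstant polynomial $\psi\ne X$ commuting with an iterate of $f$.

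This curve does not contain $(a,a)$. Indeed, suppose that $\psi(a)=a$. If $\psi$ is linear, then $a$ is its only finite fixed point, so the commuting iterate of $f$ fixes $a$. If $\deg\psi\ge2$, then a common iterate of $\psi$ and $f$ fixes $a$. Both cases are impossible, since $a$ is not periodic.

The roots of $Q_j$ lie in $f^{-j-N}(a)$. We conclude that $Q_j(x_1)$ and $Q_j(x_i)$ have no common zero on $Z$.

Now choose a smooth dense open set $Z^\circ\subset Z$ on which $dx_1$ vanishes nowhere, and on which $dx_1\wedge dx_i$ vanishes nowhere for each $x_i$ algebraically independent of $x_1$. The set $x_1(Z^\circ)$ is cofinite in $\mathbb A^1$, and distinct $Q_j$ have disjoint sets of roots. So for each large $j$ there is a prime divisor $W_j$ of $Z^\circ$ on which $x_1$ equals a root of $Q_j$. These divisors are distinct.

The function $Q_j(x_1)$ has order $1$ along $W_j$. Every other $Q_j(x_i)$ has order $0$. For dependent $x_i$ this was shown above, and an independent $x_i$ is nonconstant on $W_j$. Thus $\operatorname{ord}_{W_j}G_j=1$. A single square class has odd order along only finitely many prime divisors, so the claim follows.

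**Step 3: Runge's method.** (See [L] for other higher-dimensional forms of this method.)

Normalize the given absolute value to extend a standard one on $\mathbb Q$, and put $D=[L:\mathbb Q]$. Since all the $c_i$ escape, there are $\gamma,\gamma'>0$ such that, for large $n$,
$$\min_i\log|f^n(c_i)|\ge\gamma d^n,\qquad \sum_i h(f^n(c_i))\le\gamma'd^n.$$
In particular $\sum_i\log|f^n(c_i)|\le D\gamma'd^n$. Fix an integer $B>4D\gamma'/\gamma$.

Put $t_i=1/x_i$ and $\mathfrak m=(t_1,\dots,t_r)$. Let $J\subset L[t_1,\dots,t_r]$ be the ideal of relations among the $t_i$ on $Z$, and let $\delta=\dim Z$. The growth of the Hilbert function gives a constant $C_0$ with
$$\dim_L L[t]/(J+\mathfrak m^T)\le C_0T^\delta\qquad(T\ge1).$$

Choose $k$ with $2^k>C_0B^\delta$. By Step 2 there are $G_{j_1},\dots,G_{j_k}$ that are independent modulo squares in $\bar K(Z)$. Each $Q_{j_s}$ has even degree, say $2b_s$, and its leading coefficient is a square in $L$. So $G_{j_s}$ has a square root
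$$y_s\in(t_1\cdots t_r)^{-b_s}L[[t_1,\dots,t_r]],$$
which converges when all $|t_i|$ are small and nonzero. Put $M=\sum_s b_s$ and $T=BM$.

Select $\delta$ of the coordinates $x_i$ that are algebraically independent on $Z$. Consider expressions
$$\Phi=\sum_{I\subset\{1,\dots,k\}}P_I\prod_{s\in I}y_s,$$
where each $P_I$ is a polynomial over $L$ in the selected coordinates, of degree less than $M$ in each. Then $(t_1\cdots t_r)^{2M}\Phi$ is a power series. There are $2^kM^\delta>C_0T^\delta$ free coefficients. We can therefore choose the $P_I$, not all zero, so that this power series is the sum of an element of $J$ and a convergent series of order at least $T$.

For large $n$ with $\mathbf x_n\in Z$, evaluate $\xi_n=\Phi(\mathbf x_n)$ in the completion of $L$. Our choice gives
$$\log|\xi_n|\le(-BM\gamma+2MD\gamma')\,d^n+O(1).\tag{5}$$

Each $y_s(\mathbf x_n)$ is a square root of a square in $L$, so $\xi_n\in L$. At every place $w$ of $L$, the equations $y_s^2=G_{j_s}$ give
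$$|\xi_n|_w\le C_w\prod_i\max(1,|f^n(c_i)|_w)^{2M}.$$
Here $C_w$ is independent of $n$ and equals $1$ for almost all $w$. Hence $h(\xi_n)\le2M\gamma'd^n+O(1)$.

If $\xi_n\ne0$, Liouville's inequality gives
$$\log|\xi_n|\ge-D\,h(\xi_n)\ge-2MD\gamma'd^n-O(1).$$
For large $n$ this contradicts (5), by the choice of $B$. So $\xi_n=0$ for all large $n$ with $\mathbf x_n\in Z$.

Multiply together the $2^k$ expressions obtained from $\Phi$ by changing the signs of the $y_s$. The product is a polynomial in $x_1,\dots,x_r$ that vanishes on a dense subset of $Z$. But its restriction to $Z$ is the norm of a nonzero element of the degree $2^k$ field extension
$$\bar K(Z)\bigl(\sqrt{G_{j_1}},\dots,\sqrt{G_{j_k}}\bigr)\big/\bar K(Z),$$
so it is nonzero. This contradiction proves the theorem. ∎

### Proof of Corollary D

A polynomial has property (Z) if its derivative is not a square and all its finite critical points escape for one absolute value. This follows from Theorem C in even degree and from Theorem A in odd degree.

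(1) Extend each place $w$ of $K$ to $\bar K$. If $|t|_w$ is large, the critical values of $g+t$ lie in the region $|x|_w\ge|t|_w/2$, and on this region $|g(x)+t|_w\ge2|x|_w$. So all critical points escape once $|t|_w$ exceeds some $R_w\geq1$.

We may take $R_w=1$ at every finite place where the coefficients and critical points of $g$ are integral and its leading coefficient is a unit. The $t\in K$ with $|t|_w\le R_w$ for all $w$ thus have bounded height, so there are finitely many.

(2) Write $f=Hf_0$, where $f_0$ has coefficients in $[-1,1]$. Remove from this cube the open $\varepsilon$-neighbourhood of the hypersurface where the leading coefficient, the discriminant of $f_0$, or the discriminant of $f_0'$ vanishes.

By compactness there are $R,\eta>0$ such that every remaining $f_0$ satisfies $|f_0(x)|\ge2|x|$ for complex $|x|\ge R$, and has all critical values of modulus at least $\eta$. For $H\ge\max(1,R/\eta)$, all critical points of $Hf_0$ escape, and its derivative is squarefree. The limiting proportion of polynomials removed tends to $0$ with $\varepsilon$. ∎

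## 5. The conjecture under $abc$

Let $S$ be a finite set of places of a number field $L$. For a finite extension $E/L$ and $\xi\in E^*$, put
$$\operatorname{rad}_E(\xi)=\frac1{[E:\mathbb Q]}\sum_{\mathfrak P}\log N\mathfrak P,$$
where $\mathfrak P$ runs over the primes of $E$ not above $S$ with $\operatorname{ord}_{\mathfrak P}\xi>0$.

The following proposition is unconditional. Its proof is in the spirit of the auxiliary-function approach of Bombieri and Dèbes to Weil's decomposition theorem. Bases made of products of iterates appear in Baker's work [Ba].

**Proposition 5.** *Let $F\in L[X]$ have degree $d\ge2$ and canonical height $\hat h$. Let $\alpha,v\in L$ and put $\mathcal B=\bigcup_{n\geq0}F^{-n}(\alpha)$. Let $\pi:Y\to\mathbb P^1$ be a map of degree $D$ over $L$, where $Y$ is a smooth projective geometrically irreducible curve. Suppose that $\pi^{-1}(v)$ consists of $R$ distinct points, all rational over $L$.*

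*Then, for every sufficiently large $S$ and every $\varepsilon>0$, all but finitely many $P\in\pi^{-1}(\mathcal B)$ satisfy*
$$\operatorname{rad}_{L(P)}(\pi(P)-v)\le\frac RD\,\hat h(v)+\varepsilon .$$

*Proof.* Regard $x=\pi$ as a function on $Y$. Choose a basis $\omega_1,\dots,\omega_D$ of $L(Y)/L(x)$ that is integral over $L[x]$. Choose a uniformizer $s_z\in L(Y)$ at each $z\in\pi^{-1}(v)$. Take $S$ to contain the archimedean places and to be large enough for the following to hold.

* The numbers $\alpha,v$ and the coefficients of $F$ lie in $\mathcal O_S$, the leading coefficient of $F$ is an $S$-unit, and the $\omega_j$ are integral over $\mathcal O_S[x]$.
* The map $\pi$ extends to a finite map from a smooth projective model over $\mathcal O_S$. Its fibre over $v$ is supported on the disjoint sections $z$, and $s_z$ is a local equation along the whole section $z$.

The expansions of $x$ and the $\omega_j$ at $z$ then lie in $\mathcal O_S[[s_z]]$. Suppose that a prime $\mathfrak P$ of $L(P)$ outside $S$ divides $x(P)-v$. Then $P$ reduces to one of the points $z$. So $\operatorname{ord}_{\mathfrak P}s_z(P)\ge1$, and the expansions at $z$ converge $\mathfrak P$-adically to the values at $P$.

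*The auxiliary function.* Let $k$ be large and put $T=k^2$. Implied constants below are independent of $k$ and $P$. Consider the $Dd^k$ functions
$$\omega_j\prod_{i=0}^{k-1}F^i(x)^{b_i},\qquad 1\le j\le D,\quad 0\le b_i<d.\tag{6}$$
They are linearly independent over $L$, because the products have distinct degrees $\sum_i b_id^i$ in $x$. We seek a linear combination vanishing to order at least $T$ at every $z$. This imposes $RT$ linear equations, whose coefficients are $S$-integers.

To bound these coefficients at $w\in S$, write $|y|^+=\max(1,|y|_w)$. There is $C_1\ge1$ such that
$$\frac{|F(y')-F(y)|_w}{|F(y)|^+}\le C_1\frac{|y'-y|_w}{|y|^+}\qquad\text{whenever }|y'-y|_w\le|y|^+.$$
By induction, $|x-v|_w\le C_1^{-k}$ implies $|F^i(x)|_w\le2|F^i(v)|^+$ for all $i<k$.

For a suitable constant $C_2$, this condition holds on the disc $|s_z|_w\le C_2^{-k}$, and the expansions of the $\omega_j$ converge and are uniformly bounded there. By Cauchy's inequality, the first $T$ Taylor coefficients of each function (6) have absolute value at most
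$$\exp(O(kT))\prod_{i<k}\bigl(|F^i(v)|^+\bigr)^{d-1}.$$
So each equation has projective height at most
$$(d-1)\sum_{i<k}h(F^i(v))+O(kT)\le d^k\hat h(v)+O(k^3).$$

Siegel's lemma over $L$ [BG, §2.9] says that $n_1$ homogeneous equations of height at most $\eta$, in $n_2>n_1$ unknowns, have a nonzero solution of projective height at most $\frac{n_1}{n_2-n_1}(\eta+\log n_2)+O_L(1)$. We obtain a nonzero function $\Phi\in L(Y)$ with the required vanishing, whose coefficient vector $\mathbf a$ satisfies
$$h(\mathbf a)\le\frac{RT}{Dd^k-RT}\bigl(d^k\hat h(v)+O(k^3)\bigr)+O(1)=\frac RD\,T\hat h(v)+O(1).\tag{7}$$

*The product formula.* After excluding finitely many $P$, we may assume that $\Phi(P)\ne0$ and that $x(P)\in F^{-n}(\alpha)$ for some $n\ge k$. All the values $F^i(x(P))$ with $i<k$ then lie in $\mathcal B$.

The set $\mathcal B$ is integral outside $S$. It is also uniformly bounded at the places above $S$, since $\infty$ is an attracting fixed point of the polynomial $F$. By integrality, the same two statements hold for the values $\omega_j(P)$.

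Let $\|\mathbf a\|_w$ denote the maximum norm at a place $w$ of $L(P)$. We get
$$\log|\Phi(P)|_w\le\log\|\mathbf a\|_w+
\begin{cases}
O(k)& \text{if } w\text{ lies above }S,\\
T\log|\varpi_w|_w& \text{if } w\text{ lies outside }S\text{ and }|x(P)-v|_w<1,\\
0&\text{otherwise.}
\end{cases}$$
Here $\varpi_w$ is a uniformizer of $L(P)$ at $w$, and the second case uses the vanishing of $\Phi$ at the points $z$. The product formula yields
$$T\operatorname{rad}_{L(P)}(x(P)-v)\le h(\mathbf a)+O(k).$$
Insert (7), divide by $T=k^2$, and take $k$ large in terms of $\varepsilon$. ∎

### Proof of Theorem E

We use $abc$ only through the following consequence, due to Granville over $\mathbb Q$ and to Gratton–Nguyen–Tucker [GNT, Proposition 3.4] in general. *If $abc$ holds for $L$ and $Q\in L[X]$ is separable of degree at least $3$, then*
$$\operatorname{rad}_L(Q(y))\ge(\deg Q-3)\,h(y)-O_{Q,S}(1)\qquad(y\in L,\ Q(y)\ne0).\tag{8}$$

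Decompose $f$ into indecomposable polynomials over $K$. These remain indecomposable over $\bar K$ [FM]. One of them has a wandering critical point. So we can write $f=g\circ\varphi\circ\tilde g$, where $\varphi$ is indecomposable and has a finite critical value $v$ with $g(v)$ wandering. By Theorem B we may assume that $\varphi$ is not unicritical.

Let $W\to\mathbb P^1$ be the geometric Galois closure of $\varphi$, with group $M\le S_m$. The group $M$ is primitive, and it contains an $m$-cycle coming from inertia at $\infty$.

**Claim.** *If $H\le M$ has exponent dividing $m$, then $W/H\to\mathbb P^1$ is ramified over $v$.*

Suppose not. Then $H$ contains all inertia groups over $v$. They generate a nontrivial normal subgroup $M_0$ of $M$, whose exponent divides $m$. Let $\tau\ne1$ be an inertia generator over $v$.

If $m$ is prime, then $\tau$ is an $m$-cycle, so $\varphi$ is unicritical. This was excluded.

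If $m$ is composite, then $M$ is doubly transitive, by Schur's theorem on primitive groups of composite degree containing a full cycle [W, Theorem 25.3]. A point stabilizer in $M_0$ is normal in the corresponding stabilizer in $M$. So its orbits on the other $m-1$ points have a common length, which divides both $m-1$ and $|M_0|$. Every prime dividing $|M_0|$ divides $m$, so this length is $1$.

Thus $M_0$ acts freely, and all cycles of $\tau$ have the same length $e>1$. This means that $\varphi=v+\psi^e$ with $\psi\in\bar K[X]$. Indecomposability forces $\deg\psi=1$, so $\varphi$ is again unicritical. The claim follows.

Put $F=\varphi\circ\tilde g\circ g$, so that $g\circ F=f\circ g$. Then $v$ is wandering for $F$, and its canonical height $\hat h(v)$ for $F$ is positive. Choose $\alpha\in g^{-1}(A)$. The point $\alpha$ is not periodic for $F$, each $F^n-\alpha$ is separable, and $F^{-n}(\alpha)\subset\Omega_n$.

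Enlarge $L$ so that $\alpha$, $v$, the maps $W\to\mathbb P^1\xrightarrow{\varphi}\mathbb P^1$, the automorphisms in $M$, and the points of $W$ above $v$ are all defined over $L$.

Let $\beta\in F^{-n}(\alpha)$. The decomposition group $H\le M$, over $L(\beta)$, of a point above $\beta$ is isomorphic to $H_\beta$. By Proposition 3 its exponent divides $m$. The image $P$ of this point in $W/H$ satisfies $L(P)=L(\beta)$. By the claim, the cover $W/H\to\mathbb P^1$ has
$$R/D\le1-1/|M|.$$

Apply Proposition 5 to the finitely many covers that arise in this way, with a common set $S$. The sets $F^{-n}(\alpha)$ are disjoint, so the exceptional points do not occur for large $n$. For any $\varepsilon>0$ and all large $n$, every $\beta\in F^{-n}(\alpha)$ therefore satisfies
$$\operatorname{rad}_{L(\beta)}(\beta-v)\le\Bigl(1-\frac1{|M|}\Bigr)\hat h(v)+\varepsilon .$$

Let $\beta$ run over representatives of the conjugacy classes of $F^{-n}(\alpha)$ over $L$. Up to an $S$-unit, $F^n(v)-\alpha$ is the product of the norms $N_{L(\beta)/L}(v-\beta)$. So each of its prime divisors outside $S$ lies below a prime divisor of some $\beta-v$. Hence
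$$\operatorname{rad}_L(F^n(v)-\alpha)\le\sum_\beta[L(\beta):L]\operatorname{rad}_{L(\beta)}(\beta-v).$$
The degrees $[L(\beta):L]$ sum to $d^n$, so
$$\limsup_{n\to\infty}\,d^{-n}\operatorname{rad}_L(F^n(v)-\alpha)\le\Bigl(1-\frac1{|M|}\Bigr)\hat h(v).\tag{9}$$

On the other hand, fix $j$ with $d^j>3|M|$. Apply (8) with $Q=F^j-\alpha$ and $y=F^{n-j}(v)$. This gives
$$\liminf_{n\to\infty}\,d^{-n}\operatorname{rad}_L(F^n(v)-\alpha)\ge(1-3d^{-j})\,\hat h(v),$$
which contradicts (9). ∎

## References

[Ba] M. Baker, *A lower bound for average values of dynamical Green's functions*, Math. Res. Lett. 13 (2006).

[BG] E. Bombieri and W. Gubler, *Heights in Diophantine Geometry*, Cambridge University Press, 2006.

[B+] A. Bridy, P. Ingram, R. Jones, J. Juul, A. Levy, M. Manes, S. Rubinstein-Salzedo and J. H. Silverman, *Finite ramification for preimage fields of post-critically finite morphisms*, Math. Res. Lett. 24 (2017).

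[F] A. Ferraguti, *The set of stable primes for polynomial sequences with large Galois group*, arXiv:1704.02204.

[FM] M. Fried and R. MacRae, *On the invariance of chains of fields*, Illinois J. Math. 13 (1969).

[GNT] C. Gratton, K. Nguyen and T. J. Tucker, *ABC implies primitive prime divisors in arithmetic dynamics*, arXiv:1208.2989.

[K1] J. König, *Sparsity of stable primes for dynamical sequences*, arXiv:2402.18772.

[K2] J. König, *On the set of stable primes for postcritically infinite maps over number fields*, arXiv:2408.13477.

[KNR] J. König, D. Neftin and S. Rosenberg, *Polynomial compositions with large monodromy groups and applications to arithmetic dynamics*, arXiv:2401.17872.

[L] A. Levin, *Variations on a theme of Runge: effective determination of integral points on certain varieties*, arXiv:0805.1345.

[MS] A. Medvedev and T. Scanlon, *Invariant varieties for polynomial dynamical systems*, Ann. of Math. 179 (2014).

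[MOS] L. Mérai, A. Ostafe and I. E. Shparlinski, *Dynamical irreducibility of polynomials modulo primes*, arXiv:1905.11657.

[N] K. Nguyen, *Some arithmetic dynamics of diagonally split polynomial maps*, arXiv:1304.3052.

[OS] A. Ostafe and I. E. Shparlinski, *On the frequency of primes preserving dynamical irreducibility of polynomials*, arXiv:2407.20464.

[W] H. Wielandt, *Finite Permutation Groups*, Academic Press, 1964.
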